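# A short proof of the projectivity criterion for Type I Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boe, Kujawa and Nakano characterized projective modules over a classical Type I Lie superalgebra by the vanishing of two support varieties, and by being tilting. We give a short proof: lift one Kac submodule to a projective module and apply Fitting's lemma. Like the earlier proofs, this argument uses a grading on the module. Without some such hypothesis the criterion is false, for example for $\mathfrak{psl}(2|2)$. A separate localization argument removes the hypothesis for every other simple Lie superalgebra of Type I. We also include short proofs of self-injectivity and of the bound on complexity.

## 1. Introduction

### Definitions

We work over $\mathbb C$. A finite-dimensional Lie superalgebra $\mathfrak g$ is *classical* if $\mathfrak g_{\bar0}$ is the Lie algebra of a connected reductive group $G$ and the adjoint action on $\mathfrak g_{\bar1}$ integrates to $G$. Weights refer to a maximal torus $T\subset G$ with Lie algebra $\mathfrak t$.

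Let $\mathcal F$ be the category of finite-dimensional $\mathfrak g$-supermodules that are semisimple over $\mathfrak g_{\bar0}$, with even morphisms. For a finite-dimensional semisimple $\mathfrak g_{\bar0}$-module $V$, the module $\operatorname{Ind}V=U(\mathfrak g)\otimes_{U(\mathfrak g_{\bar0})}V$ is projective in $\mathcal F$. Every $M\in\mathcal F$ is a quotient of $\operatorname{Ind}M$.

For odd $x$, write $x^2=\frac12[x,x]$. The associated variety of $M$ is
$$\mathcal X_M=\{0\}\cup\{x\in\mathfrak g_{\bar1}: x^2=0,\ M\text{ is not free over }\Lambda(x)\}.$$

The superalgebra has *Type I* if it has a $\mathbb Z$-grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ with $\mathfrak g_0=\mathfrak g_{\bar0}$. Then $\Lambda_\pm=U(\mathfrak g_{\pm1})$ are exterior algebras. For a module $M$ over an exterior algebra $\Lambda(E)$, the *support variety* $\mathcal V_E(M)\subset E$ is the zero set of the annihilator of $\operatorname{Ext}^\bullet_{\Lambda(E)}(M,M)$ in $\operatorname{Ext}^\bullet_{\Lambda(E)}(\mathbb C,\mathbb C)=S(E^*)$. We say that a variety is $0$ if it has no nonzero point.

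For $V$ as above, put
$$K(V)=U(\mathfrak g)\otimes_{U(\mathfrak g_0\oplus\mathfrak g_1)}V,\qquad K'(V)=U(\mathfrak g)\otimes_{U(\mathfrak g_0\oplus\mathfrak g_{-1})}V,$$
with odd elements acting on $V$ by zero. A module is *tilting* if it has a filtration by Kac modules $K(V)$ and a filtration by dual Kac modules $K'(V)^*$.

Call $M$ *gradable* if it has an even linear operator $\delta$ with $[\delta,x]=ix$ on $M$ for all $x\in\mathfrak g_i$. Every $\mathbb Z$-graded module is gradable. If an element of $\mathfrak g_0$ induces the grading of $\mathfrak g$, then every module is gradable.

### Results

**Theorem A.** *Let $\mathfrak g$ be classical of Type I and let $M\in\mathcal F$. Consider the conditions*

- (a) *$M$ is projective;*
- (b) *$M$ is tilting;*
- (c) *$\mathcal X_M=0$;*
- (d) *$\mathcal V_{\mathfrak g_1}(M)=\mathcal V_{\mathfrak g_{-1}}(M)=0$.*

*Then (a) $\Leftrightarrow$ (b) $\Rightarrow$ (c) $\Rightarrow$ (d). All four conditions are equivalent if $M$ is gradable. They are equivalent for every $M$ if*

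$(*)$ *$\mathfrak g_1$ and $\mathfrak g_{-1}$ have no common simple $\mathfrak g_0$-constituent, and every odd vector of weight zero has square zero.*

All modules are gradable for $\mathfrak{gl}(m|n)$, for $\mathfrak{sl}(m|n)$ with $m\ne n$, for $\mathfrak{osp}(2|2n)$, and for the periplectic superalgebra $\tilde{\mathfrak p}(n)$. Condition $(*)$ holds for $\mathfrak{sl}(n|n)$, $\mathfrak{psl}(n|n)$ and $\mathfrak p(n)=[\tilde{\mathfrak p}(n),\tilde{\mathfrak p}(n)]$ when $n\ge3$. Indeed, there $\mathfrak g_1$ and $\mathfrak g_{-1}$ are non-isomorphic simple modules with no zero weight.

The equivalence of (a)–(d) is the main theorem of Boe, Kujawa and Nakano [BKN, 3.5.1, 3.5.2, 3.6.1]. They state it with no additional hypothesis, and **in that form it is false**. Section 4 shows that (d) $\Rightarrow$ (a) fails whenever $\mathfrak g_1$ and $\mathfrak g_{-1}$ have a common constituent, as they do for $\mathfrak{psl}(2|2)$. Theorem A therefore covers every simple Type I superalgebra for which their statement is true.

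We do not decide whether the second half of $(*)$ is necessary. However, the next theorem gives a criterion with no exceptions. For odd $x$ with $x^2\in\mathfrak t$, let $M_x$ be the homology of $x$ on $\ker(x^2|_M)$.

**Theorem B.** *Let $\mathfrak g$ be any classical Lie superalgebra. A module $M\in\mathcal F$ is projective if and only if $M_x=0$ for every nonzero odd weight vector $x$ with $x^2\in\mathfrak t$.*

The other two principal results of [BKN], self-injectivity of $\mathcal F$ and the bound on complexity, are Lemma 1 and Proposition 6 below.

### Earlier proofs and what is new

The proof in [BKN] first quotes the identification of support varieties with rank varieties. It obtains both filtrations from a spectral sequence and the Ext criterion for standard filtrations; this is where a grading is tacitly needed. Following Cline, Parshall and Scott [CPS], it then filters $M\otimes M^*$ by tensor products of opposite Kac modules and shows that these are projective.

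The simplest proof known to us is that of Gorelik, Hoyt, Serganova and Sherman [GHSS, §10]. Assuming a grading element, they construct the filtrations directly, by repeatedly removing an extreme Kac submodule. Bellamy and Thiel [BT, Theorem 5.1] prove an analogue of (a) $\Leftrightarrow$ (b) for graded modules over finite-dimensional algebras with triangular decomposition.

Our proof of (d) $\Rightarrow$ (a) needs no filtration, no tensor product of Kac modules and no Ext group in $\mathcal F$. One Kac submodule suffices. Sections 2 and 3 prove the whole theorem from first principles, in all the generality in which the arguments of [BKN] and [GHSS] apply.

The known route to projectivity criteria without a grading passes through splitting subgroups and Berezin volumes of homogeneous superspaces [SS, SV]. A general criterion of Pevtsova, Serganova and Sherman is announced in [SSV, §1.7]. For Theorem B we therefore claim only the proof as new. It uses no integration, splitting subgroups or classification.

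## 2. Two lemmas

Both lemmas are known, and we prove them for completeness. The first proof is the standard argument for tensor categories [EO].

**Lemma 1.** *For any classical $\mathfrak g$, a module in $\mathcal F$ is projective if and only if it is injective. Duals of projectives are projective.*

*Proof.* If $P$ is projective, so is $P\otimes N$, because $\operatorname{Hom}(P\otimes N,-)=\operatorname{Hom}(P,-\otimes N^*)$. Coevaluation and evaluation exhibit $P^*$ as a summand of $P^*\otimes P\otimes P^*$, so $P^*$ is projective. Finally, duality interchanges projectives and injectives. ∎

Let $\Lambda=\Lambda(E)$, and let $\omega$ span the top exterior power of $E$. The algebra $\Lambda$ is local and self-injective, with socle $\mathbb C\omega$. So free, projective and injective modules coincide, and any vector not killed by $\omega$ generates a free summand. Write $M^E$ for the subspace of $M$ killed by $E$. If $M$ is free, then $\omega$ induces an isomorphism $M/EM\to M^E$.

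The next statement is Dade's lemma for exterior algebras; see [AAH]. The reduction to a pencil is borrowed from proofs of Dade's lemma for groups.

**Lemma 2.** *For a finite-dimensional $\Lambda(E)$-module $M$, the following are equivalent:*

- (i) *$M$ is free;*
- (ii) *$\mathcal V_E(M)=0$;*
- (iii) *$M$ is free over $\Lambda(x)$ for every nonzero $x\in E$.*

*Proof.* (i) $\Rightarrow$ (ii). A free module has no self-extensions of positive degree.

(ii) $\Rightarrow$ (iii). If $M$ is not free over $\Lambda(x)$, it has a trivial $\Lambda(x)$-summand. Hence $\operatorname{Ext}^\bullet_{\Lambda(x)}(\mathbb C,\mathbb C)\to\operatorname{Ext}^\bullet_{\Lambda(x)}(M,M)$ is injective. By restriction, every polynomial annihilating $\operatorname{Ext}^\bullet_\Lambda(M,M)$ vanishes on $\mathbb Cx$. Thus $x\in\mathcal V_E(M)$.

(iii) $\Rightarrow$ (i). Induct on $n=\dim E$, the case $n\le1$ being clear. After removing free summands we may assume $\omega M=0$, and we must show that $M=0$.

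Choose a basis $x_1,\dots,x_n$ and put $u=x_3\cdots x_n$. Let $0\neq z\in\langle x_1,x_2\rangle$ and $H=\langle z,x_3,\dots,x_n\rangle$. By induction $M$ is free over $\Lambda(H)$, so $zu$ has kernel $HM$ and image $M^H$. Since $\omega M=0$, this kernel contains $EM$ and this image lies in $M^E$. Therefore
$$zu:M/EM\longrightarrow M^E$$
is an isomorphism for every nonzero $z\in\langle x_1,x_2\rangle$. Its determinant is a binary form in $z$, of degree $\dim M/EM$, with no nontrivial complex zero. So $M/EM=0$, and hence $M=0$. ∎

## 3. The main argument

Let $\mathfrak g$ have Type I. By Lemma 2, condition (d) says that $M$ is free over both $\Lambda_+$ and $\Lambda_-$. We draw one consequence from each.

**Lemma 3.** *Let $\pi:P\to M$ be a surjection in $\mathcal F$, with $M$ free over $\Lambda_+$. Then every map $K(V)\to M$ lifts to $P$.*

*Proof.* Let $\omega$ span the top exterior power of $\mathfrak g_1$. Then
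$$M^{\mathfrak g_1}=\omega M=\pi(\omega P)\subset\pi(P^{\mathfrak g_1}).$$
So $P^{\mathfrak g_1}\to M^{\mathfrak g_1}$ is a surjection of semisimple $\mathfrak g_0$-modules, and it splits. Now use $\operatorname{Hom}_{\mathfrak g}(K(V),N)=\operatorname{Hom}_{\mathfrak g_0}(V,N^{\mathfrak g_1})$. ∎

The next lemma is the usual first step in constructing a Kac filtration, as in [GHSS].

**Lemma 4.** *If $M\neq0$ is gradable and free over $\Lambda_-$, then $M$ has a nonzero $\delta$-stable submodule $K(V)$.*

*Proof.* Let $V$ be the generalized eigenspace of $\delta$ for an eigenvalue of largest real part. It is $\mathfrak g_0$-stable, $\mathfrak g_1V=0$, and $V\cap\mathfrak g_{-1}M=0$. By the last property, a basis of $V$ extends to a $\Lambda_-$-basis of $M$. Hence the natural map $K(V)=\Lambda_-\otimes V\to M$ is injective. Its image $\Lambda_-V$ is $\delta$-stable. ∎

A summand $eM$ of a gradable module is gradable, by means of $e\delta e$. In particular, projectives are gradable, since $\operatorname{Ind}V$ is $\mathbb Z$-graded.

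**Proof of (d) $\Rightarrow$ (a) for gradable $M$.** We may assume that $M$ is indecomposable. Choose a surjection $\pi:P\to M$ with $P$ projective. By Lemma 4, $M$ contains a nonzero Kac module $K$. By Lemma 3, the inclusion lifts to a map $K\to P$. As $P$ is injective, this map extends to $\sigma:M\to P$. The endomorphism $\pi\sigma$ is the identity on $K$, so it is not nilpotent. By Fitting's lemma it is invertible. Thus $M$ is a summand of $P$. ∎

The remaining implications need no hypothesis on $M$.

**Proof of (a) $\Rightarrow$ (c) $\Rightarrow$ (d).** Let $x\ne0$ be odd with $x^2=0$. A PBW basis beginning with $x$ shows that $\operatorname{Ind}V$ is free over $\Lambda(x)$. So is every projective, which gives (c). All elements of $\mathfrak g_{\pm1}$ have square zero, so (c) implies (d) by Lemma 2. ∎

**Proof of (a) $\Rightarrow$ (b).** A projective $M$ is gradable and free over $\Lambda_-$. Its quotient by the submodule in Lemma 4 has the same two properties. By induction, $M$ has a Kac filtration. Interchanging $\mathfrak g_1$ and $\mathfrak g_{-1}$, we see that the projective module $M^*$ is filtered by modules $K'(V)$. Now dualize. ∎

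**Proof of (b) $\Rightarrow$ (a).** Dual Kac modules are free over $\Lambda_+$, so $M$ is too. Let $0=M_0\subset\dots\subset M_k=M$ be a Kac filtration, and let $\pi:P\to M$ be a surjection from a projective.

Suppose that $\sigma:M\to P$ is such that $1-\pi\sigma$ vanishes on $M_i$; for $i=0$ take $\sigma=0$. Lift the induced map $M_{i+1}/M_i\to M$ to $P$ by Lemma 3, and extend the lift to $M/M_i$ by injectivity of $P$. Adding this extension to $\sigma$ makes $1-\pi\sigma$ vanish on $M_{i+1}$. After $k$ steps, $\pi\sigma=1$. ∎

This proves Theorem A apart from the case $(*)$, which is treated in Section 6.

The self-dual variant [BKN, 3.5.1(b)] follows under the same hypotheses. Suppose that an antiautomorphism $\tau$ interchanges $\mathfrak g_{\pm1}$ and that $M$ is isomorphic to its $\tau$-dual. Then $x\in\mathfrak g_1$ and $\tau(x)$ have the same rank on $M$. By Lemma 2, either half of (d) implies the other.

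## 4. Some hypothesis is necessary

The smallest counterexample is $\mathfrak{sl}(1|1)$, with basis $x\in\mathfrak g_1$, $y\in\mathfrak g_{-1}$ and $z=[x,y]$. Let $z$ act by zero on $M=\Lambda(x,y)/(x+y)$. This module is free over $\Lambda(x)$ and $\Lambda(y)$. The square-zero odd elements of $\mathfrak g$ are the multiples of $x$ and the multiples of $y$, so (c) and (d) both hold. But $M$ is a nonzero proper quotient of the indecomposable module $\Lambda(x,y)$, so it is not projective.

**Proposition 5.** *If $\mathfrak g_1$ and $\mathfrak g_{-1}$ have a common simple $\mathfrak g_0$-constituent $V$, then some non-projective $M\in\mathcal F$ satisfies (d).*

*Proof.* Fix embeddings $v\mapsto v_\pm$ of $V$ in $\mathfrak g_{\pm1}$. Put
$$D=\{v_++v_-:v\in V\},\qquad \mathfrak k=\mathfrak g_0\oplus D,\qquad M=U(\mathfrak g)\otimes_{U(\mathfrak k)}\mathbb C.$$
Since $D\cap\mathfrak g_{\pm1}=0$, the PBW theorem shows that $M$ is free over $\Lambda_\pm$.

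By the Jacobi identity, the map $(u,v,w)\mapsto[u_+,v_-]\cdot w$ from $V^3$ to $V$ is antisymmetric in $u,w$ and in $v,w$. It is therefore antisymmetric in $u,v$, which means that $[D,D]$ acts trivially on $D$. So the rules $d\cdot1=d$ and $D\cdot D=0$ make $\mathbb C\oplus D$ a $\mathfrak k$-module. Its projection onto $\mathbb C$ does not split, so $\mathbb C$ is not projective in the category $\mathcal F$ for $\mathfrak k$.

Restriction to $\mathfrak k$ preserves projectives, because its right adjoint, coinduction, is exact. The counit shows that $\mathbb C$ is a $\mathfrak k$-summand of $M$. Hence $M$ is not projective. ∎

For $\mathfrak{sl}(2|2)$ and $\mathfrak{psl}(2|2)$ we have $\mathfrak g_1\cong\mathbb C^2\otimes\mathbb C^2\cong\mathfrak g_{-1}$, so the proposition applies.

## 5. Complexity

From now on $\mathfrak g$ is any classical Lie superalgebra, and $n=\dim\mathfrak g_{\bar1}$. We assume $n>0$, since otherwise $\mathcal F$ is semisimple. We use the standard Koszul resolution, as does [BKN].

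**Proposition 6.** *Every $M\in\mathcal F$ has a projective resolution whose $j$-th term has dimension $2^n\binom{j+n-1}{j}\dim M$. In particular, the complexity of $M$ is at most $n$.*

*Proof.* Put $Q_j=\operatorname{Ind}S^j(\mathfrak g_{\bar1})$, where $S^j$ is the ordinary symmetric power, placed in parity $j$. Define
$$\partial(u\otimes y^j)=j\,uy\otimes y^{j-1}\qquad(y\in\mathfrak g_{\bar1}).$$
Then $\partial^2=0$, because $[y,y]\in\mathfrak g_{\bar0}$ moves across the tensor sign and kills $y$.

Filter $Q_j$ by $j$ plus the number of odd PBW factors in $u$. The associated graded complex is the polynomial de Rham complex $\Lambda(\mathfrak g_{\bar1})\otimes S(\mathfrak g_{\bar1})$, whose homology consists of the constants. So $Q_\bullet$ is a projective resolution of $\mathbb C$, and $Q_\bullet\otimes M$ is the required resolution. ∎

## 6. Modules without a grading

We regard cochains as functions on $\mathfrak g_{\bar1}$ and localize them, an idea that goes back to Duflo and Serganova [DS]. The new point is to work relative to $\mathfrak t$ instead of $\mathfrak g_{\bar0}$, which allows us to invert any polynomial that is a weight vector. The reduction to weight vectors parallels [CPS]. The device of finding a homotopy modulo nilpotents also appears in [SS].

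Besides Borel's fixed point theorem, we use two classical facts.

1. For a finite-dimensional semisimple $\mathfrak g_{\bar0}$-module $V$, we have $H^\bullet(\mathfrak g_{\bar0},\mathfrak t;V)=H^\bullet(G/T)\otimes V^{\mathfrak g_{\bar0}}$. The invariants of the Weyl group $W$ in $H^\bullet(G/T)$ are the constants [CE, Bo].
2. For $q\ge0$, the sheaf $\mathcal O(q)$ on projective space has no higher cohomology, and its global sections are the forms of degree $q$.

### Proof of Theorem B

For necessity, filter $\operatorname{Ind}V$ by the number of odd PBW factors. On the associated graded space $\Lambda(\mathfrak g_{\bar1})\otimes V$, the element $x$ acts by exterior multiplication, which is exact. Passing to the kernel of the semisimple operator $x^2$ gives $(\operatorname{Ind}V)_x=0$. The same then holds for every projective.

For sufficiency, let $S$ be the ring of polynomial functions of $y\in\mathfrak g_{\bar1}$, and let $\mathfrak m=\mathfrak g_{\bar0}/\mathfrak t$. For $N\in\mathcal F$, the Chevalley–Eilenberg complex of the pair $(\mathfrak g,\mathfrak t)$ is
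$$C(N)=(\Lambda(\mathfrak m^*)\otimes S\otimes N)^{\mathfrak t},\qquad d=d_0+y-\iota(y^2).$$
It is graded by the sum of the exterior and polynomial degrees. Here $d_0$ is the differential for $(\mathfrak g_{\bar0},\mathfrak t)$ with coefficients in $S\otimes N$, the element $y$ acts on $N$, and $\iota$ denotes contraction. By the sign rule, odd operators on $N$ anticommute with contractions and with multiplication by $\mathfrak m^*$.

Call a nonzero $f\in S$ *admissible* if it is homogeneous and a weight vector. Since $d$ is a differential operator in $y$, replacing $S$ by $S[f^{-1}]$ gives a $\mathbb Z$-graded complex $C_f(N)$.

**Step 1. $\operatorname{Ext}^j_{\mathcal F}(\mathbb C,N)$ embeds in $H^j(C(N))$.**

Consider the subcomplex $B=(S\otimes N)^{\mathfrak g_{\bar0}}$, on which $d=y$. Its summand formed by the even maps $S^j(\mathfrak g_{\bar1})\to N$ is $\operatorname{Hom}_{\mathcal F}(Q_\bullet,N)$, which computes these Ext groups.

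The simply connected group of $[\mathfrak g_{\bar0},\mathfrak g_{\bar0}]$ acts compatibly on $\mathfrak g$ and $N$, so $W$ acts on $C(N)$. Filter by polynomial degree. This filtration is finite in each degree, and the associated graded differential is $d_0$. By fact 1, the inclusion $B\subset C(N)^W$ is a quasi-isomorphism on associated graded complexes, and hence a quasi-isomorphism. Finally, $C(N)^W$ is a summand of $C(N)$.

**Step 2. For each nonzero odd weight vector $x$ there is an admissible $f$, of positive degree and with $f(x)\neq0$, such that $C_{ff'}(M\otimes L)$ is acyclic for all admissible $f'$ and all $L\in\mathcal F$.**

Let $\alpha$ be the weight of $x$. We construct a $\mathfrak t$-invariant odd operator $h$ of degree $-1$. The symbol $\equiv$ denotes equality modulo terms that raise the exterior degree.

*Suppose that $x^2\in\mathfrak t$.* There is an odd $k\in\operatorname{End}_{\mathbb C}M$ with $xk+kx=1$. On $\ker x^2$ this holds because $M_x=0$, and where $x^2$ has eigenvalue $c\ne0$ we take $k=x/(2c)$. Replace $k$ by its component of weight $-\alpha$, which satisfies the same equation. Choose a linear form $\ell\in S$ of weight $-\alpha$ with $\ell(x)=1$, and put
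$$h=k/\ell,\qquad f(y)=\ell(y)\det\nolimits_M(yk+ky).$$
Then $f$ is admissible and $f(x)=1$. The operator $k$ anticommutes with the action of $y$ on $L$, so
$$dh+hd\equiv(yk+ky)/\ell,$$
where the right side acts on the factor $M$. It is invertible once $f$ is inverted.

*Suppose that $x^2\notin\mathfrak t$.* Choose $\theta\in\mathfrak m^*$ of weight $-2\alpha$ with $\theta(x^2)=1$. Put $f(y)=\theta(y^2)$, and let $h$ be multiplication by $-\theta/f$. Then $f$ is admissible, $f(x)=1$, and $dh+hd\equiv1$.

The exterior degree is bounded. So in both cases $dh+hd$ is a null-homotopic automorphism of $C_{ff'}(M\otimes L)$, and this complex is acyclic.

**Step 3. Gluing.**

The common zero set in $\mathbb P(\mathfrak g_{\bar1})$ of the polynomials from Step 2 is closed and $T$-stable. It has no $T$-fixed point, so it is empty. Choose finitely many of these polynomials, $f_1,\dots,f_s$, with no common zero. They depend only on $M$.

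For $N=M\otimes L$, form the augmented Čech double complex
$$0\to C(N)\to\bigoplus_iC_{f_i}(N)\to\bigoplus_{i<i'}C_{f_if_{i'}}(N)\to\dots\to C_{f_1\cdots f_s}(N)\to0.$$
By Step 2, every column except $C(N)$ is acyclic. The total complex therefore has the same cohomology as $C(N)$.

Let $r=\dim\mathfrak m$. The row of degree $j$ is the weight-zero part of a sum of augmented Čech complexes of the sheaves $\mathcal O(j-p)$, with $0\le p\le r$. By fact 2, this row is exact for $j\ge r$. Hence $H^j(C(N))=0$ for $j\ge r+s$.

By Step 1,
$$\operatorname{Ext}^{r+s}_{\mathcal F}(L^*,M)=\operatorname{Ext}^{r+s}_{\mathcal F}(\mathbb C,M\otimes L)=0\qquad\text{for every }L\in\mathcal F.$$
By Lemma 1, every module embeds in a projective, so dimension shifting gives $\operatorname{Ext}^1_{\mathcal F}(-,M)=0$. Thus $M$ is injective, and hence projective. ∎

### Proof of (d) $\Rightarrow$ (a) under $(*)$

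The cone $\mathcal X_M$ is closed, since it is defined by $x^2=0$ and a rank inequality. It is $G$-stable, since for $a\in\mathfrak g_0$ the operator $\exp(a)$ on $M$ conjugates $x$ to $\exp(\operatorname{ad}a)x$.

If $\mathcal X_M\ne0$, Borel's fixed point theorem gives a highest weight vector in $\mathcal X_M$. This vector generates a simple $\mathfrak g_0$-module, so by $(*)$ it lies in $\mathfrak g_1$ or $\mathfrak g_{-1}$. By Lemma 2 this contradicts (d). Hence $\mathcal X_M=0$.

Now let $x$ be a nonzero odd weight vector with $x^2\in\mathfrak t$. Then $x^2=0$: this is automatic if the weight is nonzero, and it follows from $(*)$ otherwise. So $M_x=0$, and $M$ is projective by Theorem B. This completes the proof of Theorem A. ∎
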